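\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Global Stabilization by Fast Rotation]
{Global Stabilization of B\'enard Convection by Fast Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The effect of fast rotation on a fluid heated from below is studied for the
three-dimensional Boussinesq equations with no-slip walls and finite Prandtl
number. It is proved that, in any bounded Lipschitz container, weak solutions of
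arbitrary size return exponentially to rest when the Rayleigh number is below
$c\,\e^{-1/2}$, where $\e$ is the Ekman number. The exponent is optimal: in a
cylinder with slanted lids, the thresholds of global stability and of linear
instability are both asymptotic to $r_*\e^{-1/2}$, with the same constant $r_*$.
A larger threshold is obtained in the horizontal layer, and a rotation-dependent
bound on the heat transport is proved for every Prandtl number.
\end{abstract}

\maketitle

\section{Introduction}

A fluid heated from below stays at rest up to a much larger temperature
difference when its container rotates. For infinitesimal disturbances this is
explained by the linear theory \cite{Ch}. Disturbances of finite size are a
different matter, since a rotating fluid can convect below the linear threshold
\cite{Ve}. It is therefore natural to ask whether rotation protects the state of
rest against all disturbances. In a container $\Omega\subset\R^3$ rotating about
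the vertical axis, the Boussinesq equations take the form
\begin{equation}\label{B}
\begin{cases}
\sigma^{-1}(u_t+u\cdot\na u)+\e^{-1}e_3\times u+\na p=\Delta u+R\,\theta e_3,
\qquad \Dv u=0,\\
\theta_t+u\cdot\na\theta=\Delta\theta+u_3,\\
u|_{\pa\Omega}=0,\qquad \theta|_{\pa\Omega}=0 .
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure, and $T=\theta-x_3$ the temperature.
The parameters are the Rayleigh number $R$, the Prandtl number $\sigma$, and the
Ekman number $\e$; the Taylor number is $\e^{-2}$. We always assume $R\ge1$,
$0<\sigma<\infty$ and $0<\e\le1$. The state of rest is $(u,\theta)=(0,0)$.

Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the scalar product of
$L^2(\Omega)$, and set
\begin{equation}\label{ED}
E=\frac{1}{2\sigma R}\|u\|^2+\frac12\|\theta\|^2,\qquad
D=\frac1R\|\na u\|^2+\|\na\theta\|^2 .
\end{equation}
Smooth solutions satisfy $E'+D=2(u_3,\theta)$. The Coriolis force does no work,
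so $\e$ is absent from this identity, and the energy method \cite{Jo} gives
global stability only below a Rayleigh number that is independent of the
rotation. The problem treated in this paper is the following: \emph{does the
threshold below which all solutions return to rest tend to infinity as
$\e\to0$, and at what rate?}

The stabilizing effect of rotation was brought into the nonlinear theory by
Galdi and Straughan \cite{GS}, through a generalized energy that contains the
vertical vorticity. Their approach was developed in \cite{GP,KX,MR}; see also
\cite{St}. These works deal with a horizontal layer, mainly between stress-free
plates, and the stability they give is conditional: the initial disturbance must
be small. Without smallness, Constantin, Hallstrom and Putkaradze \cite{CHP}
proved that the Nusselt number in a layer with no-slip plates obeys
${\rm Nu}-1\le CR^2\e$ when $\sigma=\infty$, in which case the momentum equation
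is linear and stationary. Related bounds are known for a reduced model
\cite{GW}, and for free-slip plates at large Prandtl number \cite{Ti}. For
no-slip walls and finite $\sigma$, we know of no earlier proof that rotation
raises the threshold of global stability, either in a layer or in a bounded
container.

We answer the question in three types of domains. In every bounded Lipschitz
domain, all weak solutions decay exponentially if
$R\le c\,(\min\{1,\sigma\}/\e)^{1/2}$, and the bound of \cite{CHP} extends to
finite Prandtl number. In a cylinder with slanted lids we find the exact
asymptotics $r_*\e^{-1/2}$ of the global threshold, and show that the linear
threshold has the same asymptotics. Thus $1/2$ is the best exponent valid for
all containers. In the periodic layer we obtain the larger threshold
$c\min\{\e^{-4/3},(\sigma/\e)^{4/5}\}$.

The mechanism comes from the low Mach number limit in bounded domains, as
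analyzed by Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} and, for
magnetohydrodynamics, by Hu and Wang \cite{HW}. There a skew-symmetric operator
of size $\e^{-1}$ is also invisible in the energy balance. Its eigenfunctions
violate the no-slip condition, unless they solve an over-determined problem. They
therefore create boundary layers of thickness $\e^{1/2}$ and are damped at the
rate $\e^{-1/2}$. For the Coriolis operator the over-determined problem has no
solution in any domain, and we use the resulting damping to absorb the work of
buoyancy.

Two difficulties are new. First, the Coriolis operator has no compact resolvent,
so the problem cannot be reduced to finitely many modes. Expansions in Ekman
layers \cite{Gr} have been justified in special geometries \cite{BDG,CDGG,GM},
and even for related linear problems the small viscosity limit is delicate
\cite{JW}. In a general container we replace the expansion by a multiplier
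identity of Rellich type, with the multiplier $\curl(x_3u)$ cut off in the
boundary layer. Second, weak solutions may concentrate, so that inertia is not
negligible at the scale of the layer. We let the thickness of the cut-off depend
on the dissipation, and compensate the loss by the maximum principle for the
temperature. The two effects balance exactly at $R\sim\e^{-1/2}$.

Section 2 contains the notion of weak solution and the statements. General
bounded domains are treated in Section 3, the slanted cylinder in Section 4, and
the periodic layer in Section 5.

\section{Main Results}

Throughout, $\Omega$ is a bounded Lipschitz domain or a periodic layer. We write
$\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\Lambda$ for the first
Dirichlet eigenvalue of $-\Delta$. The space $H^1_0$ carries the norm
$\|\na\cdot\|$, and $H^{-1}$ the dual norm. Let $\V$ be the set of smooth,
compactly supported, divergence-free fields, and let $H$ and $V$ be its closures
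in $L^2$ and $H_0^1$. We recall that $V=\{v\in H^1_0:\Dv v=0\}$ and that $H$ is
orthogonal to the gradients of $H^1$ functions \cite[Chapter I]{Te}. We also use
Hardy's inequality $\|v/d\|\le C\|\na v\|$ for $v\in H_0^1$, where $d$ is the
distance to $\pa\Omega$. Since $\curl(e_3\times v)=-\pa_3v$ when $\Dv v=0$, we have
\begin{equation}\label{cor}
(e_3\times v,\curl w)=-(\pa_3v,w)=(v,\pa_3w),\qquad v\in V,\ w\in H^1 .
\end{equation}

Let $u_0\in H$ and $\theta_0\in L^\infty$. A \emph{weak solution} of \eqref{B}
with these initial data is a pair such that, for every $t>0$,
$$u\in C([0,t];H_{weak})\cap L^2(0,t;V),\qquad
\theta\in L^\infty(\Omega\times(0,t))\cap L^2(0,t;H^1_0),$$
the equation for $\theta$ holds in the sense of distributions,
\begin{equation}\label{weak}
\frac1\sigma\Big(\frac{d}{dt}(u,\psi)+(u\cdot\na u,\psi)\Big)
+\frac1\e(e_3\times u,\psi)+(\na u,\na\psi)=R(\theta,\psi_3)
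\end{equation}
for all $\psi\in V$, and
\begin{equation}\label{eu}
\frac{1}{2\sigma}\|u(t)\|^2+\int_s^t\|\na u\|^2
\le\frac{1}{2\sigma}\|u(s)\|^2+R\int_s^t(u_3,\theta)\qquad\text{for all }t\ge s,
\end{equation}
for $s=0$ and almost every $s>0$. We call such times $s$ \emph{admissible}. Weak
solutions are produced by Leray's mollification of the advecting velocity, and our
results apply to all of them.

Because $\theta$ is bounded, $\theta_t\in L^2(0,t;H^{-1})$, and so
\begin{equation}\label{et}
\frac12\frac{d}{dt}\|\theta\|^2+\|\na\theta\|^2=(u_3,\theta).
\end{equation}
Hence, for admissible $s$ and all $t\ge s$,
\begin{equation}\label{en}
E(t)+\int_s^tD\le E(s)+2\int_s^t(u_3,\theta).
\end{equation}
Put $t_0=\frac{4}{3\Lambda}\log\max\{1,\|\theta_0\|_4\}$. Global stability will
be expressed by the estimate
\begin{equation}\label{dec}
E(t)\le Ce^{-c\min\{1,\sigma\}(t-s)}E(s)\qquad
\text{for admissible }s\ge t_0\text{ and all }t\ge s .
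\end{equation}

\subsection{The bounded domain case}

The Nusselt number is the mean vertical heat flux,
$${\rm Nu}=1+\limsup_{t\to\infty}\frac{1}{t|\Omega|}\int_0^t(u_3,\theta).$$

\begin{Theorem}[\bf The bounded domain case]\label{t1}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let
$$\kappa=R\Big(\frac{\e}{\min\{1,\sigma\}}\Big)^{1/2}.$$
There are constants $c,C>0$, depending only on $\Omega$, such that every weak
solution of \eqref{B} has the following properties:
\begin{enumerate}
\item[(i)] if $\kappa\le c$, then \eqref{dec} holds;
\item[(ii)] for every value of $\kappa$, ${\rm Nu}-1\le C\kappa^2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof applies word for word to the periodic layer, with constants that depend
on the period. The proof of (i) is also unchanged if the force $R\theta e_3$ and
the source $u_3$ in \eqref{B} are replaced by $R\theta g$ and $-u\cdot\na T_c$,
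where $T_c$ is harmonic and $g$, $\na T_c$ are Lipschitz. This covers a spherical
shell with central gravity.
\end{Remark}

\subsection{The slanted cylinder case}

Let $B$ be the unit disc, let $y=(x_1,x_2)$, and consider
$$\Omega_*=\{x:\ y\in B,\ 0<x_3-x_1<1\}.$$
The lids are normal to $N=e_3-e_1$. Let $\Pi$ be the orthogonal projection of
$L^2(\Omega_*)^3$ onto the closed subspace of geostrophic flows
$$\G=\big\{N\times\na\varphi=(-\pa_2\varphi,\pa_1\varphi,-\pa_2\varphi):\
\varphi=\varphi(y)\in H^1_0(B)\big\}.$$
These flows have a nonzero vertical component, so the number
\begin{equation}\label{rs}
r_*=\beta\inf_{\theta\in H^1_0(\Omega_*)}
\frac{\|\na\theta\|^2}{\|\Pi(\theta e_3)\|^2},\qquad\beta=2^{3/4},
\end{equation}
is positive and finite.

\begin{Theorem}[\bf The slanted cylinder case]\label{t2}
Let $\Omega=\Omega_*$, fix $\sigma>0$ and $r>0$ with $r\ne r_*$, and let
$R=r\e^{-1/2}$. There is $\e_0=\e_0(r,\sigma)>0$ such that, for $\e<\e_0$:
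\begin{enumerate}
\item[(i)] if $r<r_*$, then $E(t)\to0$ exponentially for every weak solution;
\item[(ii)] if $r>r_*$, then the linearization of \eqref{B} at rest has an
exponentially growing solution, and \eqref{dec} fails for every choice of
$c,C>0$.
\end{enumerate}
\end{Theorem}

\subsection{The periodic layer case}

Between horizontal plates the geostrophic flows are horizontal and carry no heat.
This allows a larger threshold.

\begin{Theorem}[\bf The periodic layer case]\label{t3}
Let $\Omega=(\R/L\mathbb Z)^2\times(0,1)$ with $L\ge1$. There are absolute
constants $c,C>0$ such that every weak solution satisfies \eqref{dec} whenever
$$R\le c\min\big\{\e^{-4/3},\ (\sigma/\e)^{4/5}\big\}.$$
\end{Theorem}

\begin{Remark}
For $\sigma\ge\e^{-2/3}$ this threshold has the order $\e^{-4/3}$ given by the
linear theory \cite{Ch}. For fixed $\sigma$ there remains a gap between the
exponents $4/5$ and $4/3$, and we do not claim that $4/5$ is optimal in the layer.
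\end{Remark}

\section{The Bounded Domain Case}

This section contains the proof of Theorem \ref{t1}. The constants depend only on
$\Omega$ unless another dependence is shown.

\subsection{\textit{A priori} bounds}

We split the temperature as in \cite{FMT}. Let $M=\sup_\Omega|x_3|$ and
$$\theta^r=\operatorname{sgn}(T)\,(|T|-M)_+,\qquad\theta^b=\theta-\theta^r .$$
Then $|\theta^b|\le2M$, $|\theta^r|\le|\theta|$, and $\theta^r(t)\in H^1_0$ for
almost every $t$. Testing $T_t+u\cdot\na T=\Delta T$ with $(\theta^r)^3$ gives
$$\frac{d}{dt}\|\theta^r\|_4^4=-3\|\na(\theta^r)^2\|^2\le-3\Lambda\|\theta^r\|_4^4 .$$
Therefore
\begin{equation}\label{split}
\|\theta^b\|_\infty\le2M,\qquad\|\theta^r\|_4\le1\qquad\text{for }t\ge t_0 .
\end{equation}
From now on $t\ge t_0$. By \eqref{split}, $\|\theta\|\le C$ and
$\|\theta u\|\le2M\|u\|+\|u\|_4\le C\|\na u\|$. The equation for $\theta$ then yields
\begin{equation}\label{tt}
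\|\theta_t\|_{H^{-1}}\le C(\|\na\theta\|+\|\na u\|)\le C(RD)^{1/2}.
\end{equation}
Finally, $2(u_3,\theta)\le\frac12D+CRE$. Hence \eqref{en} and Gronwall's lemma give
\begin{equation}\label{short}
E(t)+\int_s^tD\le CE(s)\qquad\text{for admissible }s\text{ and }s\le t\le s+R^{-1}.
\end{equation}

\subsection{The boundary layer estimate}

A field in the kernel of the Coriolis operator is independent of $x_3$, so it
cannot vanish on $\pa\Omega$ unless it is zero. The next lemma makes this
quantitative.

\begin{Lemma}\label{l1}
For every $v\in V$ and $\delta>0$ there is $\psi\in\V$ such that
\begin{gather}
\|v\|^2\le2(e_3\times v,\psi)+C\delta\|\na v\|^2,\label{m1}\\
\|\psi\|+\delta^{1/2}\|\psi\|_3+\delta\|\na\psi\|\le C\|\na v\|.\label{m2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\chi=\min\{1,(d/\delta-2)_+\}$. Then $1-\chi\le3\delta/d$ and
$|\na\chi|\le3/d$. By Hardy's inequality,
$$\|v-\chi v\|\le C\delta\|\na v\|,\qquad\|\na(\chi v)\|\le C\|\na v\|.$$
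Let $w$ be the convolution of $\chi v$ with a standard mollifier of radius
$\delta$. Then $w\in C_0^\infty(\Omega)$, and
$$\delta^{-1}\|v-w\|+\|\na w\|+\delta\|\na^2w\|\le C\|\na v\|,\qquad
\|w\|+\delta\|\na w\|\le C\|v\| .$$
Set $\psi=\curl(x_3w)$. These bounds, Poincar\'e's inequality and
$\|\psi\|_3^2\le C\|\psi\|\|\na\psi\|$ give \eqref{m2}. By \eqref{cor},
$$(e_3\times v,\psi)=-(x_3\pa_3v,w)=\tfrac12\|v\|^2+(x_3\pa_3v,v-w),$$
which implies \eqref{m1}.
\end{proof}

\subsection{Time averages}

We remove the fast oscillations by averaging over a short time. For
$0<\tau_1\le1$, let
$$\tau=\frac{\tau_1}{R},\qquad\zeta(s)=2\sin^2\pi s,\qquad
\ov f(t)=\int_0^1\zeta(s)f(t+\tau s)\,ds .$$

\begin{Lemma}\label{l2}
For $t\ge t_0$ and every Lipschitz vector field $g$,
\begin{gather}
\big|\ov{(u\cdot g,\theta)}-(\ov u\cdot g,\ov\theta)\big|
\le C\tau_1\|g\|_{W^{1,\infty}}\ov D,\label{a1}\\
\|\ov u\|^2\le C\Big(\big(\kappa+\kappa^2/\tau_1\big)\ov D
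+(\kappa\ov D)^{4/3}+\kappa^2\|\ov\theta\|^2\Big).\label{a2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $f\in H^1(0,1)$ take values in a Hilbert space and satisfy $\int\zeta f=0$.
The function $F=f\sin\pi s$ vanishes at the endpoints and is orthogonal to
$\sin\pi s$. Thus
$$4\pi^2\int|F|^2\le\int|F'|^2=\pi^2\int|F|^2+\int|f'|^2\sin^2\pi s,$$
that is, $3\pi^2\int\zeta|f|^2\le\int\zeta|f'|^2$. Apply this in $H^{-1}$ to
$f(s)=\theta(t+\tau s)-\ov\theta(t)$. By \eqref{tt},
$\int\zeta\|f\|_{H^{-1}}^2\le C\tau^2R\ov D$. The difference in \eqref{a1} equals
$\int\zeta\,(u(t+\tau s)\cdot g,f(s))\,ds$, and $u\cdot g\in H_0^1$. So it is
bounded by $C\tau R\|g\|_{W^{1,\infty}}\ov D$, which is \eqref{a1}.

For \eqref{a2}, fix $t$ and put $X=R\ov D$ and $\ell=\kappa/R$. Then
$$\|\na\ov u\|^2\le\ov{\|\na u\|^2}\le X,\qquad\e\le\ell^2,\qquad\e/\sigma\le\ell^2 .$$
Let $\psi$ be given by Lemma \ref{l1} for $v=\ov u(t)$, and average \eqref{weak}
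with this fixed $\psi$. Since $\zeta$ vanishes at the endpoints and
$|\zeta'|\le C\zeta^{1/2}$, an integration by parts gives
$$\Big|\ov{\tfrac{d}{dt}(u,\psi)}\Big|
\le\frac C\tau\Big(\ov{\|u\|^2}\Big)^{1/2}\|\psi\|\le\frac C\tau X .$$
Also $|(u\cdot\na u,\psi)|\le\|u\|_6\|\na u\|\|\psi\|_3$, whose average is at most
$C\delta^{-1/2}X^{3/2}$. From \eqref{m1} and \eqref{m2} we obtain
$$\|\ov u\|^2\le C\delta X+C\ell^2\Big(\frac X\delta+\frac X\tau
+\frac{X^{3/2}}{\delta^{1/2}}+R\|\ov\theta\|X^{1/2}\Big).$$
Now choose $\delta=\max\{\ell,\ell^{4/3}X^{1/3}\}$. This gives
$$\|\ov u\|^2\le C\Big(\ell X+(\ell X)^{4/3}+\frac{\ell^2R}{\tau_1}X
+\ell^2R\|\ov\theta\|^2\Big).$$
Since $\ell X=\kappa\ov D$, $\ell^2RX=\kappa^2\ov D$ and $\ell^2R\le\kappa^2$, we
have \eqref{a2}.
\end{proof}

\subsection{Decay and heat transport}

Fix $\tau_1=\tau_1(\Omega)$ so that the right side of \eqref{a1} with $g=e_3$ is
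at most $\frac18\ov D$. By \eqref{a2} and Young's inequality,
$$\|\ov u\|\|\ov\theta\|\le\tfrac18\ov D+C(\kappa+\kappa^2)\|\ov\theta\|^2
+C\kappa^2\|\ov\theta\|^3 .$$
The cubic term comes from inertia. It is dominated by the preceding term, because
$\|\ov\theta\|\le C$. By \eqref{en}, $E'+D\le2(u_3,\theta)$ in the sense of
distributions. Averaging this inequality, we conclude that
\begin{equation}\label{main}
\frac{d}{dt}\ov E+\frac12\ov D\le C(\kappa+\kappa^2)\|\ov\theta\|^2,\qquad t\ge t_0 .
\end{equation}
By Poincar\'e's inequality and \eqref{short}, for all $t$ and admissible $s$,
\begin{equation}\label{cmp}
D\ge2\Lambda\min\{1,\sigma\}E,\qquad E(t+\tau)\le C\ov E(t),\qquad\ov E(s)\le CE(s).
\end{equation}
We also have $\int_{s+\tau}^tD\le\int_s^t\ov D$ for $t\ge s+\tau$.

If $\kappa$ is small, the bound $\Lambda\|\ov\theta\|^2\le\ov D$ turns
\eqref{main} into $\frac{d}{dt}\ov E+\frac14\ov D\le0$. Together with \eqref{cmp}
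and \eqref{short}, this proves (i). In this case ${\rm Nu}=1$.

For general $\kappa$, we use $\|\ov\theta\|\le C$ in \eqref{main} and integrate in
time. In view of \eqref{et},
$$|\Omega|({\rm Nu}-1)=\limsup_{t\to\infty}\frac1t\int_0^t\|\na\theta\|^2
\le C(\kappa+\kappa^2).$$
This gives (ii) for $\kappa$ bounded away from zero, and Theorem \ref{t1} is proved.

We record two further consequences of \eqref{main}, \eqref{cmp} and
\eqref{short}. They follow from $\|\ov\theta\|\le C$ and from
$\|\ov\theta\|^2\le2\ov E$, respectively. There is $K=K(\Omega,\kappa,\sigma)$
such that
\begin{gather}
E(t)\le K\qquad\text{for all sufficiently large }t,\label{abs}\\
E(t)+\int_s^tD\le KE(s)\qquad\text{for admissible }s\ge t_0
\text{ and }s\le t\le s+2.\label{grow}
\end{gather}

\section{The Slanted Cylinder Case}

We turn to Theorem \ref{t2}. Here $\Omega=\Omega_*$ and $R=r\e^{-1/2}$, so
$\kappa$ and $K$ are independent of $\e$. Constants may now depend on $r$ and
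$\sigma$. We use the volume-preserving coordinates $(y,z)\in B\times(0,1)$, where
$z=x_3-x_1$. In these coordinates $\na=\na_y+N\pa_z$ and $\pa_3=\pa_z$.

We first note that
\begin{equation}\label{geo}
U\in H\quad\text{and}\quad(e_3\times U,\psi)=0\ \text{ for all }\psi\in\V
\qquad\Longrightarrow\qquad U\in\G .
\end{equation}
Indeed, $\pa_3U=0$ by \eqref{cor} and density, so $U=U(y)$. Orthogonality to
$\na f(y)$ for all smooth $f$ gives $(U_1,U_2)=(-\pa_2\varphi,\pa_1\varphi)$ with
$\varphi\in H^1_0(B)$. Orthogonality to $\na\big((z-\frac12)f(y)\big)$ gives
$U\cdot N=0$.

\subsection{Approximate eigenfunctions}

As in \cite{DGLM,HW}, we correct the inviscid eigenfunctions by boundary layers
and use the result as a test function. The profile is Ekman's spiral \cite{Gr,GM}.

\begin{Lemma}\label{l3}
Let $\Phi=N\times\na\varphi$ with $\varphi\in C_0^\infty(B)$. There are
$F\in L^2$ and fields $\Phi_\e\in V$, bounded in $L^\infty$ and converging to
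$\Phi$ in $L^2$, such that
\begin{gather}
\big|\e^{1/2}(\na v,\na\Phi_\e)+\e^{-1/2}(e_3\times v,\Phi_\e)-(v,F)\big|
\le C_\varphi\,\e^{1/4}\|v\|,\qquad v\in V,\label{k1}\\
(U,F)=\beta(U,\Phi),\qquad U\in\G.\label{k2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $Jw=2^{-1/2}N\times w$, so that $J^2=-1$ on the plane $N^\perp$. With
$\alpha=2^{-5/4}$, define
$$b(y,\xi)=-e^{-\alpha\xi(1-J)}\Phi(y),\qquad a=2\pa_\xi b .$$
Since $\pa_\xi^2b=-2\alpha^2Jb$ and $4\sqrt2\,\alpha^2=1$, we have
$$N\times\pa_\xi a=b,\qquad a(y,0)=2\alpha(1-J)\Phi .$$
Take a smooth function $\eta$, equal to $1$ near $z=0$ and to $0$ for
$z\ge\frac12$. Set
$$A_0=\sqrt\e\,\eta(z)\big[a(y,z/\sqrt\e)-a(y,0)\big],\qquad
A_1(y,z)=-A_0(y,1-z),$$
and $\Phi_\e=\Phi+\curl(A_0+A_1)$. On $z=0$ the field $A_0$ vanishes, so
$\curl A_0=N\times\pa_zA_0=-\Phi$ there. In the same way $\curl A_1=-\Phi$ on
$z=1$. All these fields vanish near the side wall, and hence $\Phi_\e\in V$.

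With $\xi=z/\sqrt\e$, we have $\curl A_0=\eta b+\sqrt\e\,h(y,z,\xi)$. Here $h$ is
bounded with all its derivatives, and the derivatives that involve $\xi$ are
$O(e^{-\alpha\xi})$. The field $\curl A_1$ has the same form, with $1-z$ in place
of $z$. This gives the bound and the convergence of $\Phi_\e$. Since $|N|^2=2$,
the following expansions hold, with remainders measured in $L^2$:
\begin{align*}
\e^{1/2}\Delta\curl A_0&=2\e^{-1/2}\eta\,\pa_\xi^2b+O(\e^{1/4}),\\
\e^{-1/2}\pa_3A_0&=\e^{-1/2}\eta\,\pa_\xi a-\eta'(z)a(y,0)+O(\e^{1/4}).
\end{align*}
The two singular terms are equal, and the same holds for $A_1$. Moreover
$e_3\times\Phi=-\na\varphi$, so $(e_3\times v,\Phi)=0$. Integrating by parts and
using \eqref{cor}, we get \eqref{k1} with
$$F=-\big(\eta'(z)+\eta'(1-z)\big)\,a(y,0).$$

For $U\in\G$, integration in $z$ gives
$(U,F)=4\alpha\int_BU\cdot(1-J)\Phi\,dy$. The term
$U\cdot J\Phi=-\sqrt2\,(U_1\pa_1\varphi+U_2\pa_2\varphi)$ has integral zero.
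Since $4\alpha=\beta$, \eqref{k2} follows.
\end{proof}

\subsection{Damping of the inertial waves}

Lemma \ref{l2} controls only the averaged velocity. To find the exact constant we
must also show that the fast waves produce no Reynolds stress. The following lemma
is the counterpart of the strong convergence in \cite{DGLM,HW}. The underlying
principle, that fast oscillations are dissipated when there is no eigenfunction in
the energy space, also appears in \cite{CKRZ}.

\begin{Lemma}\label{l4}
Let $\gamma_n\to0$, and let $v_n$ be bounded in $L^\infty(0,2;H)\cap L^2(0,2;V)$.
Suppose that, for every $\psi\in\V$,
$$\gamma_n\frac{d}{dt}(v_n,\psi)+(e_3\times v_n,\psi)\to0\quad\text{in }L^2(0,2).$$
Then $v_n\to0$ strongly in $L^2(0,2;H)$.
\end{Lemma}

\begin{proof}
Consider first the over-determined problem. Suppose that a complex field $v\in V$
satisfies $(i\omega_1v+\omega_0\,e_3\times v,\psi)=0$ for all $\psi\in\V$, where
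$(\omega_0,\omega_1)\in\R^2\setminus\{0\}$. By \eqref{cor},
$i\omega_1\curl v=\omega_0\pa_3v$. As $v\in H^1_0$, this identity holds in $\R^3$
for the extension of $v$ by zero. Taking the Fourier transform and using
$k\cdot\hat v=0$, we find
$$(\omega_1^2|k|^2-\omega_0^2k_3^2)\,|\hat v(k)|^2=0 .$$
The first factor is nonzero almost everywhere, so $v=0$.

Let $\{\psi_j\}\subset\V$ be dense in $H$. We claim that for every $\mu>0$ there
is $m$ such that, for all complex $v\in V$ and all $\omega\in\R$,
\begin{equation}\label{cpt}
\|v\|\le\mu\|\na v\|+m\sum_{j\le m}|(i\omega v+e_3\times v,\psi_j)| .
\end{equation}
Otherwise there are pairs $(v^m,\omega^m)$ violating \eqref{cpt}, with
$\|v^m\|=1$. The $v^m$ are bounded in $V$. Along a subsequence, $v^m$ converges
strongly in $H$ and $(1,\omega^m)/(1+|\omega^m|)$ converges. The limit is a nonzero
solution of the over-determined problem, which is impossible.

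Let $\phi\in C^\infty_0(0,2)$. Apply \eqref{cpt} to the Fourier transform in time
of $\phi v_n$, with $\omega$ equal to $\gamma_n$ times the frequency. Plancherel's
theorem gives $\limsup\|\phi v_n\|_{L^2(0,2;H)}\le C\mu$, so $\phi v_n\to0$. The
bound in $L^\infty(0,2;H)$ allows us to remove $\phi$.
\end{proof}

\subsection{The case $r<r_*$}

Choose $\nu\in(0,1)$ with $(1+\nu)r<r_*$, and let
$$E_\nu=\frac{\nu}{2\sigma R}\|u\|^2+\frac12\|\theta\|^2 .$$
We claim that there is $\rho<1$ such that, for small $\e$ and every weak solution,
\begin{equation}\label{con}
E_\nu(s+1)\le\rho E_\nu(s)\qquad\text{if }s\ge t_0\text{ is admissible and }E(s)\le K .
\end{equation}
For almost every $s$, all the times $s,s+1,s+2,\dots$ are admissible. So (i)
follows from \eqref{con}, \eqref{abs} and \eqref{grow}.

Suppose that the claim is false. Then there are $\e=\e_n\to0$, weak solutions, and
times $s_n$ as in \eqref{con}, with $E_\nu(s_n+1)>(1-\frac1n)E_\nu(s_n)$. Put
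$q_n=E_\nu(s_n)^{1/2}$. These numbers are bounded, and they are positive by
\eqref{grow}. Let
$$(u_n,\theta_n)(t)=q_n^{-1}(u,\theta)(s_n+t),$$
and let $E_n$, $D_n$ be the quantities \eqref{ED} for this pair. It solves
\eqref{B} with a factor $q_n$ in front of the two nonlinear terms. By \eqref{grow},
$\theta_n$ and $v_n=\e^{1/4}u_n$ are bounded in
$L^\infty(0,2;L^2)\cap L^2(0,2;H^1_0)$. We may assume that $\theta_n$ converges
weakly in $L^2(0,2;H_0^1)$ to some $\vartheta$. The main point is to prove that
\begin{equation}\label{lim}
\lim_{n\to\infty}\int_0^1(u_{n,3},\theta_n)
=\frac r\beta\int_0^1\|\Pi(\vartheta e_3)\|^2 .
\end{equation}

\smallskip
\emph{Step 1: the fast waves.}
For $\psi\in\V$, multiplying \eqref{weak} by $\e^{5/4}$ gives
$$\frac\e\sigma\frac{d}{dt}(v_n,\psi)+(e_3\times v_n,\psi)
=\e(v_n,\Delta\psi)+\e^{3/4}\Big(r(\theta_n,\psi_3)
+\frac{q_n}{\sigma}(v_n\otimes v_n,\na\psi)\Big).$$
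The right side tends to zero uniformly. By Lemma \ref{l4}, $v_n\to0$ in
$L^2(0,2;H)$.

\smallskip
\emph{Step 2: compactness of the averages.}
Fix any $\tau_1\in(0,1]$. Since $q_n$ is bounded, \eqref{a1} and \eqref{a2} hold
for $(u_n,\theta_n)$ with constants independent of $n$. By \eqref{a2}, $\ov u_n$
is bounded in $L^{3/2}(0,1;H)$. For $f\in C_0^\infty(\Omega)$,
$$\frac{d}{dt}(\ov\theta_n,f)=(\ov\theta_n,\Delta f)+(\ov u_{n,3},f)
+q_n\ov{(u_n\cdot\na f,\theta_n)} .$$
By \eqref{a1}, the right side is bounded by
$C(1+\|\ov u_n\|+\ov D_n)\|f\|_{W^{2,\infty}}$. Thus $\ov\theta_n$ is bounded in
$L^2(0,1;H_0^1)$, and its time derivative is bounded in $L^1(0,1;H^{-4})$. By the
Aubin--Lions--Simon lemma \cite{Si}, such a sequence is relatively compact in
$L^2(0,1;L^2)$. Its only possible limit is $\vartheta$, because $\tau\to0$. Using
the bound in $L^\infty(0,1;L^2)$, we conclude that $\ov\theta_n\to\vartheta$ in
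$L^3(0,1;L^2)$.

\smallskip
\emph{Step 3: the limit velocity.}
Let $U$ be a weak limit of a subsequence of $\ov u_n$, and let
$\phi\in C_0^\infty(0,1)$. We have
$$\Big\|\int\phi\,(u_n-\ov u_n)\,dt\Big\|\le C\tau\sup_t\|u_n\|\le C\e^{1/4}.$$
So $\int\phi u_n\,dt$ converges weakly to $\int\phi U\,dt$. Multiply \eqref{weak}
by $\e\phi$, with $\psi\in\V$, and integrate in time. In the limit we get
$(e_3\times U,\psi)=0$. By \eqref{geo}, $U(t)\in\G$ for almost every $t$.

Next take $\psi=\Phi_\e$ in \eqref{weak}, multiply by $\e^{1/2}\phi$, and
integrate. The term with the time derivative is $O(\e^{1/4})$. The nonlinear term
is bounded by $C\int\|v_n\|\|\na v_n\|\,dt$, and the error in \eqref{k1} by
$C\int\|v_n\|\,dt$. Both tend to zero by Step 1. Hence
$(U,F)=r(\vartheta e_3,\Phi)$. The fields $\Phi$ are dense in $\G$, so \eqref{k2}
gives
$$U=\frac r\beta\,\Pi(\vartheta e_3).$$
In particular the whole sequence $\ov u_n$ converges weakly. By Step 2,
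$\int_0^1(\ov u_{n,3},\ov\theta_n)$ tends to the right side of \eqref{lim}. On the
other hand, by \eqref{a1},
$$\Big|\int_0^1(u_{n,3},\theta_n)-\int_0^1(\ov u_{n,3},\ov\theta_n)\Big|
\le2\tau\sup_t|(u_{n,3},\theta_n)|+C\tau_1\int_0^2D_n\le C\e^{1/4}+C\tau_1 .$$
Since $\tau_1$ is arbitrary, \eqref{lim} follows.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eu}, \eqref{et} and the choice of $s_n$,
$$\int_0^1\Big(\frac\nu R\|\na u_n\|^2+\|\na\theta_n\|^2\Big)
\le\frac1n+(1+\nu)\int_0^1(u_{n,3},\theta_n).$$
By \eqref{lim}, \eqref{rs} and weak lower semicontinuity, the right side is at most
$$(1+\nu)\frac{r}{r_*}\int_0^1\|\na\theta_n\|^2+o(1).$$
Hence $\int_0^1D_n\to0$. By \eqref{cmp}, $E_n$ tends to zero along some admissible
times in $(0,1)$, and then $E_n(1)\to0$ by \eqref{grow}. This contradicts
$E_n(1)>1-\frac1n$, and \eqref{con} is proved.

\subsection{The case $r>r_*$}

We now use complex-valued functions. Let $k$ be the bounded self-adjoint operator
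on $L^2(\Omega)$ given by $k\theta=\beta^{-1}e_3\cdot\Pi(\theta e_3)$. With
Dirichlet conditions, $\Delta+rk$ is self-adjoint and has compact resolvent. By
\eqref{rs} it has an eigenvalue $\lambda_0>0$. Let
$\mathcal D\subset\{\operatorname{Re}\lambda>0\}$ be a closed disc centered at
$\lambda_0$ that contains no other eigenvalue.

For $\lambda\in\mathcal D$ and $\theta\in L^2$, the Lax--Milgram lemma gives a
unique $w\in V$, analytic in $\lambda$, such that
\begin{equation}\label{res}
\frac\lambda\sigma(w,\psi)+(\na w,\na\psi)+\frac1\e(e_3\times w,\psi)
=(\theta,\psi_3),\qquad\psi\in V .
\end{equation}
It satisfies $\|\na w\|^2\le\|\theta\|\|w\|$, and so $\|w\|\le C\|\theta\|$. Apply
Lemma \ref{l1} with $\delta=\e^{1/2}$ to the real and imaginary parts of $w$. We get
$$\|w\|^2\le C\e^{1/2}\|\na w\|^2+C\e\|\theta\|\|\na w\|
\le C\e^{1/2}\|\theta\|\|w\|+C\e^{3/2}\|\theta\|^2 .$$
Thus $\|w\|\le C\e^{1/2}\|\theta\|$, and the operators
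$k_\e(\lambda)\theta=\e^{-1/2}w_3$ are uniformly bounded.

Let $\e\to0$, with $\lambda_\e\in\mathcal D$ arbitrary and $\theta_\e\to\theta$ in
$L^2$. By \eqref{res} and \eqref{geo}, every weak limit of $\e^{-1/2}w$ lies in
$\G$. Taking $\psi=\Phi_\e$ in \eqref{res} and using Lemma \ref{l3}, we see that
this limit is $\beta^{-1}\Pi(\theta e_3)$. So
$k_\e(\lambda_\e)\theta_\e\to k\theta$ weakly. The operator $G=(-\Delta)^{-1/2}$
is compact, and therefore
$$\mathcal T_\e(\lambda)=I+\lambda G^2-rG\,k_\e(\lambda)\,G
\quad\longrightarrow\quad\mathcal T(\lambda)=I+\lambda G^2-rGkG$$
in operator norm, uniformly on $\mathcal D$.

The operator $\mathcal T(\lambda)$ is invertible for $\lambda\in\pa\mathcal D$, and
it has a nontrivial kernel at $\lambda_0$. Suppose that $\mathcal T_\e$ were
invertible on all of $\mathcal D$ along a sequence $\e\to0$. The inverses would be
uniformly bounded on $\pa\mathcal D$, and hence at $\lambda_0$ by the maximum
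principle. Then $\mathcal T(\lambda_0)$ would be injective, which is false. By the
Fredholm alternative, for all small $\e$ there are therefore $\lambda\in\mathcal D$
and $f\ne0$ with $\mathcal T_\e(\lambda)f=0$. Put $\theta=Gf$, and let $w$ solve
\eqref{res}. Then $\lambda\theta-\Delta\theta=Rw_3$, so
$e^{\lambda t}(Rw,\theta)$ is a growing solution of the linearized equations.

It remains to show that \eqref{dec} fails. The function $\theta$ is bounded, since
$\theta\in H_0^1$ and $\Delta\theta\in L^2$. Take weak solutions whose initial data
are $q$ times the real part, or the imaginary part, of $(Rw,\theta)$. For small $q$
we have $t_0=0$. Divide these solutions by $q$ and let $q\to0$. By \eqref{en} they
are bounded in the energy space on finite time intervals, and they converge weakly
to the unique solution of the linearized problem. If \eqref{dec} held, that
solution would decay, which is a contradiction. Theorem \ref{t2} is proved.

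\section{The Periodic Layer Case}

Finally we prove Theorem \ref{t3}. The bounds \eqref{split} and \eqref{tt} hold in
the layer with $M=1$ and $\Lambda=\pi^2$. Their constants are absolute, because
$\|v\|_4\le C\|\na v\|$ on $H_0^1$ uniformly in $L\ge1$. All constants in this
section are absolute, and $t\ge t_0$.

As in \cite{CHP,GS}, we use the equation for the vertical vorticity. We couple it
to a smoothed primitive of the temperature, cut off in the Ekman layer. Let
$S=e^{\delta^2\Delta}$ be the Dirichlet heat semigroup, with $0<\delta\le1$. By odd
reflection, $\|\na Sf\|_q\le C\delta^{-1}\|f\|_q$ for $2\le q\le\infty$. By
expansion in eigenfunctions,
\begin{gather*}
\|\na Sf\|+\delta\|\na^2Sf\|\le C\|\na f\|,\qquad
\|Sf\|\le C\delta^{-1}\|f\|_{H^{-1}},\\
|(g,f-Sf)|\le\delta^2\|\na g\|\|\na f\|\qquad(f,g\in H_0^1).
\end{gather*}
Define
$$\Theta=\int_0^{x_3}S\theta\,dx_3',\qquad
\chi=\min\Big\{1,\frac{1-x_3}{\sqrt\e}\Big\},\qquad\psi=\curl(\chi\Theta e_3).$$
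Then $\psi\in H^1(0,t;V)$ for every $t$, and $\psi_3=0$. Let $u_h$ and $\na_h$
denote the horizontal parts of $u$ and $\na$. The $L^2$ norm of $\na_h\Theta$ on
each horizontal plane is at most $C\|\na\theta\|$. It follows that
\begin{equation}\label{ps}
\|\psi\|\le C\delta^{-1}\|\theta\|,\qquad
\|\na\psi\|\le C(\delta^{-1}+\e^{-1/4})\|\na\theta\| .
\end{equation}

By \eqref{cor} and $\Dv u=0$,
$$(u_3,S\theta)=-(\pa_3u_3,\Theta)
=(e_3\times u,\psi)-\big((1-\chi)u_h,\na_h\Theta\big).$$
On the strip $1-\sqrt\e<x_3<1$, the $L^2$ norm of $u$ is at most
$\e^{1/2}\|\na u\|$, and that of $\na_h\Theta$ is at most
$C\e^{1/4}\|\na\theta\|$. Hence
\begin{equation}\label{y1}
(u_3,\theta)\le(e_3\times u,\psi)+C(\delta^2+\e^{3/4})\|\na u\|\|\na\theta\| .
\end{equation}
We use $\psi$ as a time-dependent test function in \eqref{weak}. The buoyancy term
drops out, and
\begin{equation}\label{y2}
(e_3\times u,\psi)+\frac\e\sigma\frac{d}{dt}(u,\psi)
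=-\e(\na u,\na\psi)+\frac\e\sigma\Big((u,\psi_t)-(u\cdot\na u,\psi)\Big).
\end{equation}
By \eqref{tt},
$$|(u,\psi_t)|=|(\pa_1u_2-\pa_2u_1,\chi\Theta_t)|\le C\|\na u\|\|S\theta_t\|
\le C\delta^{-1}RD .$$
Write $\psi=\psi^b+\psi^r$ according to $\theta=\theta^b+\theta^r$. By
\eqref{split}, $\|\psi^b\|_\infty+\|\psi^r\|_4\le C\delta^{-1}$, and so
$$|(u\cdot\na u,\psi)|\le C\delta^{-1}(\|u\|+\|u\|_4)\|\na u\|\le C\delta^{-1}RD .$$

Take $\delta=\delta_0R^{-1/4}$ with $0<\delta_0\le1$, and note that
$\|\na u\|\|\na\theta\|\le R^{1/2}D$. Then \eqref{ps}, \eqref{y1} and \eqref{y2} give
\begin{equation}\label{y3}
(u_3,\theta)+\frac\e\sigma\frac{d}{dt}(u,\psi)
\le C\Big(\delta_0^2+\e^{3/4}R^{1/2}+\frac{\e R^{3/4}}{\delta_0}
+\frac{\e R^{5/4}}{\delta_0\sigma}\Big)D .
\end{equation}
Since $\|u\|\|\theta\|\le(\sigma R)^{1/2}E$ and $R\ge1$, we also have
\begin{equation}\label{y4}
\frac\e\sigma|(u,\psi)|\le\frac{C\e R^{3/4}}{\delta_0\sigma^{1/2}}E
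\le\frac{C}{\delta_0}\big(\e R^{3/4}\big)^{1/2}
\Big(\frac{\e R^{5/4}}{\sigma}\Big)^{1/2}E .
\end{equation}

The hypothesis of Theorem \ref{t3} says that $\e R^{3/4}\le c^{3/4}$ and
$\e R^{5/4}/\sigma\le c^{5/4}$. Moreover
$\e^{3/4}R^{1/2}\le(\e R^{3/4})^{2/3}$. Choosing first $\delta_0$ and then $c$
small, we make the right sides of \eqref{y3} and \eqref{y4} at most $\frac14D$ and
$\frac14E$. The modified energy
$$\mathcal F=E+\frac{2\e}{\sigma}(u,\psi)$$
then satisfies $\frac12E\le\mathcal F\le\frac32E$. By \eqref{en},
$$\mathcal F(t)+\frac12\int_s^tD\le\mathcal F(s)\qquad
\text{for admissible }s\ge t_0\text{ and all }t\ge s .$$
Since $D\ge2\pi^2\min\{1,\sigma\}E$, this implies \eqref{dec}. Theorem \ref{t3} is
proved.

\end{document}
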